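\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\V}{\mathbb V}
\newcommand{\sR}{\mathsf R}
\newcommand{\sG}{\mathsf G}
\newcommand{\sC}{\mathsf C}
\newcommand{\sk}{\mathsf k}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\spec}{\operatorname{sp}}

\title{Components of supports of Brown measures along free convolution semigroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $x_t$ be the $t$-th free additive convolution power of an operator $x$, and let $y$ be $*$-free from $x_t$. We prove that the number $n(t)$ of components in the support of the Brown measure of $y+x_t$ is nonincreasing for $t>1$. The operators need not be selfadjoint, normal or bounded: we assume only the logarithmic integrability under which Brown measures are defined. This extends theorems of Huang and of Biane from the line to the plane. We also show that $n(t)$ is either always infinite or eventually equal to one. For bounded operators, the number of components of the spectrum is nonincreasing as well.
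\end{abstract}

\maketitle

\section{Introduction}

The free additive convolution of two probability measures on $\mathbb R$ describes the sum of two free selfadjoint operators. It admits powers $\mu^{\boxplus t}$ of every real order $t\ge1$. Nica and Speicher \cite{NS} realized these powers by compression with a free projection, and Belinschi and Bercovici \cite{BB} studied them for arbitrary $\mu$ through subordination.

Huang \cite[Theorem 3.8, Corollary 3.9]{Hu} proved that the number of components of $\supp(\mu^{\boxplus t})$ does not increase for $t>1$. He also showed that this number is eventually one if it is ever finite \cite[Theorem 4.10]{Hu}. Monotonicity under convolution with semicircular laws is an earlier theorem of Biane \cite{Bi}, and multiplicative analogues are in \cite{HZ}. Further results on the components of free convolutions on the line can be found in \cite{BBH,HW,MS}.

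Free compression defines a power $x_t$ of any operator $x$, selfadjoint or not. For integer $t$ it is distributed as the sum of $t$ $*$-free copies of $x$. The spectral distribution is then replaced by the Brown measure \cite{Br,HS}, which lives in the plane. For $R$-diagonal $x$, the Brown measure of $x_t$ is studied in \cite{COR,Ka}. Brown measures of circular and elliptic perturbations are described in \cite{BYZ}. The planar result closest to ours is due to Erd\H os and Ji \cite{EJ}. For bounded $y$ and a $*$-free circular element $c$, they proved that the number of components of the union of $\spec(y)$ and the Brown support of $y+\sqrt t\,c$ is nonincreasing. We know of no earlier result of this kind for the powers of a general operator, even a normal one.

Here we remove selfadjointness from Huang's monotonicity theorem and allow an arbitrary initial condition. Theorem \ref{main} shows that, \emph{for all log-integrable $x$ and $y$, the number of components in the support of the Brown measure of $y+x_t$ is nonincreasing on $(1,\infty)$.} More precisely, a Lipschitz map of the plane induces a surjection from the components at an earlier time onto those at a later time. For the $L^2$-spectrum the theorem needs no integrability at all, and in this form it contains Huang's result on $\supp(\mu^{\boxplus t})$ for every $\mu$. The endpoint $t=1$ cannot be included. We deal only with supports, and do not extend the density formula of \cite{Hu}.

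We use the Hermitian reduction and matrix-valued subordination of \cite{BSS}. The complement of the $L^2$-spectrum is parametrized by pairs of numbers subject to an $L^2$ inequality, in the spirit of \cite{Le,BL,BBH}. The maximum principle takes the place of Huang's convexity argument; subharmonicity is also exploited in \cite{EJ}. Two estimates make this work in general. A two-point inequality (Lemma \ref{two}) compares different times. A Hessian inequality (Lemma \ref{hess}) shows that the Brown measure fills the whole $L^2$-spectrum.

Section 2 fixes notation and recalls subordination. The monotonicity theorem is proved in Section 3. Section 4 treats the spectrum and large $t$, and ends with an example.

\section{Preliminaries}

All operators are affiliated with a von Neumann algebra having a faithful normal tracial state $\tau$. They form a $*$-algebra in which one-sided inverses are two-sided and the algebraic operations are continuous in measure. Inverses are taken in this algebra. We put $E=\mathrm{id}\otimes\tau$ on $2\times2$ matrices, and $\|\cdot\|_2$ refers to the normalized trace.

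For $\lambda\in\C$, $\epsilon\in\mathbb R$ and an operator $a$, write
\[
[\lambda,\epsilon]=\begin{pmatrix}i\epsilon&\lambda\\ \bar\lambda&i\epsilon\end{pmatrix},
\qquad
\hat a=\begin{pmatrix}0&a\\ a^*&0\end{pmatrix}.
\]
The matrices $q=[\lambda,\epsilon]$ form a three-dimensional real Euclidean space $\V$. Each is a multiple of a unitary, has norm $|q|=(|\lambda|^2+\epsilon^2)^{1/2}$, and satisfies $q^{-1}=[\lambda,-\epsilon]/|q|^2$ if $q\ne0$. Let $\V_+$ be the half-space $\Im q=\epsilon>0$. For $q\in\V_+$ and $Y=\lambda-a$, set
\[
u=\epsilon(YY^*+\epsilon^2)^{-1},\qquad v=\epsilon(Y^*Y+\epsilon^2)^{-1},\qquad w=Y(Y^*Y+\epsilon^2)^{-1},
\]
and $p=\tau(w)$, $r=\tau(u)=\tau(v)$, $d_a(q)=\tau(uv)$. Then
\[
R_a(q):=(q-\hat a)^{-1}=\begin{pmatrix}-iu&w\\ w^*&-iv\end{pmatrix},\qquad
G_a:=ER_a=[p,-r].
\]
Define $F_a=G_a^{-1}=[p,r]/|G_a|^2$ and $g_a=\|R_a-G_a\|_2^2/|G_a|^2$. These functions are real analytic on $\V_+$, and $g_a>0$ unless $a$ is a scalar. We have
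\begin{equation}\label{height}
r=\epsilon\|R_a\|_2^2,\qquad \Im F_a=\epsilon(1+g_a).
\end{equation}

Call $A\in M_2(L^2)$ \emph{balanced} if $E(AA^*)$ and $E(A^*A)$ are scalar matrices. For balanced $A,A'$, the Cauchy--Schwarz inequality for $E$ gives
\begin{equation}\label{CS}
\|E(AbA')\|\le\|A\|_2\|A'\|_2\|b\|,\qquad b\in M_2(\C).
\end{equation}
If $q\in\V$ and $R=(q-\hat a)^{-1}$ is in $L^2$, then $ER\in\V$, and both $R$ and $R-ER$ are balanced. The formula $DF_a\,\xi=\xi+F_aE[(R_a-G_a)\xi(R_a-G_a)]F_a$ therefore yields
\begin{equation}\label{DF}
\|DF_a(q)-1\|\le g_a(q)\quad\text{on }\V.
\end{equation}

An operator $a$ is \emph{log-integrable} if $\tau(\log^+|a|)<\infty$. In this case the functions $S_\eta(z)=\frac12\tau\log(|z-a|^2+\eta^2)$ are subharmonic and decrease, as $\eta\downarrow0$, to a subharmonic function $S_0\not\equiv-\infty$. The Brown measure is $\mu_a=\frac1{2\pi}\Delta S_0$. At $q=[z,\eta]$ we have
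\begin{equation}\label{brown}
2\partial_{\bar z}S_\eta=p,\qquad \Delta S_\eta=2\partial_zp=2d_a\ge0;
\end{equation}
see \cite[Section 2]{HS}. For normal $a$, we let $\mu_a$ be the spectral distribution. The two definitions agree when both apply.

Let $D(a)$ be the open set of points near which $(z-a)^{-1}$ exists and is bounded in $L^2$. Its complement $K(a)$ is the \emph{$L^2$-spectrum}; compare \cite{HK}. The next lemma collects standard facts.

\begin{lem}\label{basic}
The function $\varphi(z)=\tau((z-a)^{-1})$ is holomorphic on $D(a)$, and $G_a([z,\eta])\to[\overline{\varphi(z)},0]$ there as $\eta\downarrow0$. If $a$ is log-integrable, then $\supp(\mu_a)\subset K(a)$. If $a$ is normal, then $\supp(\mu_a)=K(a)$.
\end{lem}

\begin{proof}
By the resolvent identity, $(z-a)^{-1}$ is continuous from $D(a)$ to $L^1$, hence weakly continuous into $L^2$. The same identity then shows that $\varphi$ is complex differentiable. Moreover $w^*\to(z-a)^{-1}$ in $L^2$, and $\|R_a\|_2\le\|(z-a)^{-1}\|_2$. Thus $\bar p\to\varphi$ locally boundedly and $r\to0$. By \eqref{brown}, $\mu_a(D(a))=0$ in the log-integrable case.

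For normal $a$, suppose that $\int|z-\zeta|^{-2}\,d\mu_a(\zeta)$ is bounded on an open disc. Integration in $z$ shows that the disc has measure zero. The reverse inclusion is clear.
\end{proof}

Fix operators $x$ and $y$, and write $s=t-1$ for $t>1$. Take free subalgebras $\mathcal A,\mathcal B$ of a tracial von Neumann algebra $(\mathcal M,\tau)$ and a projection $e\in\mathcal A$ of trace $1/t$, such that $x$ is affiliated with $\mathcal B$ and a copy of $y$ is affiliated with $(e\mathcal Ae,t\tau)$. In $(e\mathcal Me,t\tau)$, put
\[
x_t=t\,exe,\qquad a_t=y+x_t,\qquad D_t=D(a_t),\qquad K_t=K(a_t),\qquad \mu_t=\mu_{a_t}.
\]
By \cite{NS}, $x_t$ is $*$-free from $y$, and for bounded $x$ the free cumulants of $(x_t,x_t^*)$ are $t$ times those of $(x,x^*)$. If $x,y$ are selfadjoint, then $\mu_t=\mu_y\boxplus\mu_x^{\boxplus t}$. If they are log-integrable, so is $a_t$ \cite{HS}. A scalar $x$ only translates $y$, so \emph{we assume from now on that $x$ is not a scalar}.

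\begin{prop}\label{sub}
For every $q=[z,\eta]\in\V_+$ there are $\omega_1,\omega_2\in\V_+$ such that $F=F_{a_t}(q)$ satisfies
\begin{equation}\label{system}
F=F_y(\omega_1)=F_x(\omega_2),\qquad \omega_1+t\omega_2=q+tF.
\end{equation}
\end{prop}

\begin{proof}
Suppose first that $x,y$ are bounded. Then $\hat y$ and $\hat x_t$ are free over $M_2(\C)$, and the $M_2(\C)$-valued cumulants of $\hat x_t$ are $t$ times those of $\hat x$ \cite[Chapter 9]{MiS}. The subordination theorem of \cite{BMS} gives matrices $\omega_1,\omega'$ with
\[
F=F_y(\omega_1)=F_{x_t}(\omega')=\omega_1+\omega'-q.
\]
That of \cite[Section 8]{ABFN} gives $\omega_2$ with $F_x(\omega_2)=F$ and $\omega'=t\omega_2-sF$. All three have imaginary part at least $\eta$. With $H_a=F_a-\mathrm{id}$, the points $\omega_1$ and $\omega_2$ are the limits of the iterates of $b\mapsto q+H_{x_t}(q+H_y(b))$ and $b\mapsto\omega'+sH_x(b)$. These maps preserve $\V_+$, so the result follows.

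In general, replace $x$ by $x1_{[0,n]}(|x|)$, and similarly for $y$. This changes $x$, $y$ and $a_t$ by operators whose supports have trace tending to zero. Hence the three functions $G$ converge uniformly on $\{\Im q'\ge\eta\}$. The points $\omega_j^{(n)}$ stay bounded. Indeed, otherwise the corresponding resolvents would tend to zero boundedly in measure along a subsequence, although $G_{a_t}(q)\neq0$. Any limit point solves \eqref{system}.
\end{proof}

For a solution of \eqref{system}, write $g_1=g_y(\omega_1)$ and $g_2=g_x(\omega_2)$. Taking imaginary parts and using \eqref{height}, we obtain
\begin{equation}\label{theta}
\theta:=\frac{\eta}{\Im F}=\frac1{1+g_1}+\frac t{1+g_2}-t
=\frac{1-g_2(s+tg_1)}{(1+g_1)(1+g_2)}.
\end{equation}

\section{Monotonicity of the number of components}

We first put \eqref{system} in a form that remains meaningful when $\eta=0$ and when $G$ vanishes. Call $(\omega,\kappa)\in\V^2$ an \emph{admissible pair} if
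\[
R=(\omega-\hat y)^{-1}\quad\text{and}\quad
C=(\hat x-\kappa)\bigl(1-G(\hat x-\kappa)\bigr)^{-1},\qquad\text{where }G=ER,
\]
exist and belong to $L^2$, and $EC=0$. The definition of $C$ is equivalent to each of the relations
\begin{equation}\label{Crel}
C=(\hat x-\kappa)(1+GC),\qquad C=(1+CG)(\hat x-\kappa).
\end{equation}
If $G\ne0$ and $F=G^{-1}$, then $C=F[(\kappa+F-\hat x)^{-1}-G]F$. If $G=0$, then $C=\hat x-E\hat x$. In both cases $C$ is balanced. Set
\[
\Lambda=\|C\|_2\|R\|_2,\qquad
\Gamma_t=\|C\|_2^2\bigl(s|G|^2+t\|R-G\|_2^2\bigr).
\]
Then
\begin{equation}\label{Gam}
s\Lambda^2\le\Gamma_t,\qquad \Gamma_T=\Gamma_t+(T-t)\Lambda^2.
\end{equation}
Admissibility does not involve $t$. We say that the pair \emph{lies over} $\omega+t\kappa$ at time $t$. A solution of \eqref{system} gives the admissible pair $(\omega_1,\omega_2-F)$ over $q$. For this pair, $g_2=|G|^2\|C\|_2^2$ and $\Gamma_t=g_2(s+tg_1)<1$ by \eqref{theta}.

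\begin{lem}\label{two}
Two admissible pairs lying over $q$ and $q'$ at time $t$ satisfy
\[
\bigl(1-\sqrt{\Gamma_t\Gamma_t'}\bigr)\,|\kappa-\kappa'|\le\Lambda\Lambda'\,|q-q'|.
\]
\end{lem}

\begin{proof}
Write $\Delta\kappa=\kappa-\kappa'$, and so on. The resolvent identity and \eqref{Crel} give
\begin{equation}\label{diff}
\Delta R=-R\,\Delta\omega\,R',\qquad
\Delta C=C\,\Delta G\,C'-(1+CG)\,\Delta\kappa\,(1+G'C').
\end{equation}
Apply $E$ and substitute $\Delta\omega=\Delta q-t\Delta\kappa$. This yields $\Delta\kappa=E(CbC')$, where
\[
b=\Delta G-G\,\Delta\kappa\,G'
=-E(R\,\Delta q\,R')+sG\,\Delta\kappa\,G'+tE[(R-G)\Delta\kappa(R'-G')].
\]
By \eqref{CS} and the Cauchy--Schwarz inequality in $\mathbb R^2$, we get $|\Delta\kappa|\le\Lambda\Lambda'|\Delta q|+\sqrt{\Gamma_t\Gamma'_t}\,|\Delta\kappa|$.
\end{proof}

In particular, the solution of \eqref{system} is unique. It depends smoothly on $q$ by the implicit function theorem. Indeed, put $T_1=DF_y(\omega_1)-1$ and $T_2=DF_x(\omega_2)-1$. A vector $(\xi_1,\xi_2)$ in the kernel of the linearized system satisfies $\xi_1=tT_2\xi_2$ and $\xi_2=(s+tT_1)T_2\xi_2$, so it vanishes by \eqref{DF}.

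At $q'=[0,\eta]$ we have $\theta\to1$ as $\eta\to\infty$, and so $\Gamma'_t\to0$ by \eqref{theta}. Lemma \ref{two} and \eqref{Gam} then show that for each $\varepsilon>0$ there is a constant $c_\varepsilon$, depending also on $t$, such that
\begin{equation}\label{growth}
|\kappa|\le\varepsilon|\omega+t\kappa|+c_\varepsilon
\qquad\text{for all admissible pairs with }\Gamma_t\le1.
\end{equation}

\begin{lem}\label{compact}
Consider the admissible pairs with $\Gamma_t\le1$ that lie over a fixed bounded set.
\begin{enumerate}
\item[(i)] The pairs are bounded, and $\|R\|_2$, $(1+|G|)\|C\|_2$ and $\Lambda$ are bounded away from zero.
\item[(ii)] A sequence of such pairs with $G_n$ bounded has a subsequence converging to an admissible pair with $\Gamma_t\le1$. Along it, $R_n\to R$ and $C_n\to C$ weakly in $L^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Boundedness follows from \eqref{growth}. If $R_n\to0$ in $L^2$, then $1=(\omega_n-\hat y)R_n\to0$ in measure, which is impossible. If $C_n\to0$ and $G_nC_n\to0$, then $\hat x-\kappa_n\to0$ in measure by \eqref{Crel}, so $x$ is a scalar. Since $\|R\|_2\ge|G|$, this proves (i).

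In (ii), both $\|R_n\|_2$ and $\|C_n\|_2$ are bounded below, and hence bounded above by \eqref{Gam}. Pass to weak limits. The relations $(\omega_n-\hat y)R_n=1$ and $C_n=(\hat x-\kappa_n)(1+G_nC_n)$ persist in the limit, as one sees by multiplying on the left by spectral projections of $\hat y$ or $\hat x$ for bounded intervals. Finally, $\Gamma_t\le1$ by weak lower semicontinuity of the norms.
\end{proof}

Call an admissible pair \emph{planar} if $\omega=[\lambda,0]$ and $\kappa=[\sk,0]$. It lies over the complex number $z=\lambda+t\sk$. In this case $R$ and $C$ are off-diagonal, with entries $\sR$, $\sC$ and their adjoints, where
\[
\sR=(\lambda-y)^{-1},\qquad \sG=\tau(\sR),\qquad \sC=(x-\sk)(1+\sG\sC),\qquad \tau(\sC)=0.
\]
Thus $\Gamma_t=\|\Xi_t\|^2$ for the Hilbert space vector
\[
\Xi_t=\sqrt s\,\sG\sC\ \oplus\ \sqrt t\,\sC\otimes(\sR-\sG).
\]
The next lemma adapts to compressions a resolvent expansion that goes back to Haagerup; see \cite{Le,BBH}.

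\begin{lem}\label{resolvent}
If a planar pair with $\Gamma_t<1$ lies over $z$, then $z-a_t$ is invertible and
\[
\|(z-a_t)^{-1}\|_2\le\frac{2\|\sR\|_2(1+\Lambda)}{1-\sqrt{\Gamma_t}}.
\]
If $x$ is bounded, this inverse is a bounded operator if and only if $\sR$ and $\sC$ are.
\end{lem}

\begin{proof}
Work in $(\mathcal M,\tau)$, where $\sR=e\sR e$, and put $m=t\sR-\sG$. The elements $m\in L^2(\mathcal A)$ and $\sC\in L^2(\mathcal B)$ are centered, and $\|m\|_2^2\|\sC\|_2^2=\Gamma_t$. By freeness and bounded approximation, the $L^2$ norm of an alternating word in $m$ and $\sC$ is the product of the norms of its letters. Hence
\begin{equation}\label{series}
N=\frac1t\sum_{n\ge0}(1+\sG\sC)(m\sC)^n(m+\sG)
\end{equation}
converges in $L^2$, and therefore in measure. Since $(1-t\sR(x-\sk))(1+\sG\sC)=1-m\sC$, we get $(1-t\sR(x-\sk))N=\sR$. Multiplying on the left by $1-e$ shows that $N=eN$, and clearly $N=Ne$. Multiplying instead by $\lambda e-y$ gives $(ze-a_t)N=e$. The stated bound follows from the triangle inequality in \eqref{series}, after renormalizing the trace.

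The conditional expectations of $N$ onto $\mathcal A$ and $\mathcal B$ are $\sR$ and $(\sG+\sG^2\sC)/t$. Also $\sC=x-\sk$ when $\sG=0$. So if $x$ and $N$ are bounded, then $\sR$ and $\sC$ are bounded. Conversely, a product of two bounded, centered, $*$-free elements has spectral radius equal to the product of their $L^2$ norms \cite{HL}. Thus \eqref{series} converges in norm when $\sR$ and $\sC$ are bounded.
\end{proof}

\begin{prop}\label{family}
Let $\varphi$ be holomorphic on an open set $U$. Suppose that for each $z$ in a dense subset of $U$ there is a sequence $\eta_n\downarrow0$ with $G_{a_t}([z,\eta_n])\to[\overline{\varphi(z)},0]$. Then $U\subset D_t$, and over each $z\in U$ lies a unique planar pair with $\Gamma_t<1$. Its data $\lambda$, $\sk$, $\sG=\varphi$, $\sR$ and $\sC$ are holomorphic in $z$, the last two with values in $L^2$. For each $T>1$, the function $\Gamma_T$ has no local maximum in $U$.
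\end{prop}

By Lemma \ref{basic}, the proposition applies in particular to $U=D_t$.

\begin{proof}
For $z$ in the dense set, Proposition \ref{sub} and Lemma \ref{compact} give an admissible pair over $[z,0]$ with $\Gamma_t\le1$ and $G=[\overline{\varphi(z)},0]$. It is planar by \eqref{height}. A second use of Lemma \ref{compact} gives such a pair over every $z\in U$.

For two planar pairs with $\Gamma_t,\Gamma_t'\le1$, put $\rho=\tau(\sR\sR')$ and $\sigma=\tau(\sC\sC')$. By \eqref{diff} and the Cauchy--Schwarz inequality,
\begin{equation}\label{scalar}
\begin{gathered}
\rho\,\Delta\lambda=-\Delta\sG,\qquad (1+\sG\sG'\sigma)\,\Delta\sk=\sigma\,\Delta\sG,\\
|\sigma|\bigl(s|\sG\sG'|+t|\rho-\sG\sG'|\bigr)\le1.
\end{gathered}
\end{equation}
The coefficients $\rho$ and $1+\sG\sG'\sigma$ cannot both vanish, because the inequality would then read $s+t\le1$. Since $\Delta z=\Delta\lambda+t\Delta\sk$, the pair is determined by $z$ and $\sG$. By Lemma \ref{compact}, $\lambda$ and $\sk$ are therefore continuous on $U$, while $\sR$ and $\sC$ are locally bounded and weakly continuous.

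Divide the equalities in \eqref{scalar} by $\Delta z$ and let $z'\to z$. One of the two coefficients has a nonzero limit. Hence one of $\lambda,\sk$ is complex differentiable at $z$, and then so is the other. By \eqref{diff}, $\tau(b\sR)$ and $\tau(b\sC)$ are holomorphic for every bounded $b$. Being locally bounded, $\sR$ and $\sC$ are holomorphic in $L^2$.

If $\Gamma_T=\|\Xi_T\|^2$ has a local maximum, then $\Xi_T$ is constant on a disc. There $1-\sG(x-\sk)=(1+\sG\sC)^{-1}$ is constant, so $\sG$ and $\sG\sk$ are constant. Thus $\sk$ is constant, since $\sk=\tau(x)$ in the case $\sG=0$. It follows that $\sC$ is a nonzero constant, so $\sR$ and $\lambda$ are constant. This contradicts $z=\lambda+t\sk$.

In particular $\Gamma_t<1$ on $U$. Uniqueness follows from Lemma \ref{two}, and $U\subset D_t$ from Lemma \ref{resolvent}.
\end{proof}

We want to apply this proposition off $\supp(\mu_t)$, which requires a lower bound for $d_{a_t}$. Identify the complexification of $\V$ with $\C^3$ by
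\[
\xi=(\alpha,\delta,\gamma)\longleftrightarrow\begin{pmatrix}i\gamma&\alpha\\ \delta&i\gamma\end{pmatrix},
\qquad \langle\xi,\xi\rangle=\tfrac12|\alpha|^2+\tfrac12|\delta|^2+|\gamma|^2,
\]
and put $A(\xi)=|\delta|^2+|\gamma|^2$. Given $G=[p,-r]$ with $r>0$, let $p_0=p/|G|$, $r_0=r/|G|$ and
\[
P=(p_0,\bar p_0,r_0),\qquad \Pi=(2p_0,0,r_0),\qquad J\xi=\xi-2\langle\xi,P\rangle P.
\]
Note that $\langle P,P\rangle=\langle\Pi,P\rangle=1$. To $f=(f_1,f_2,f_3)\in\C^3$ associate
\[
\ell=\langle f,P\rangle,\qquad M=f+2\ell(P-\Pi)=Jf+2\ell(2P-\Pi).
\]
Expanding, with $|p_0|^2+r_0^2=1$, gives
\begin{equation}\label{Mf}
2\Re\langle M,f\rangle=A(f)+|r_0f_1-p_0f_3|^2+|r_0f_3+p_0f_2|^2\ge A(f).
\end{equation}

\begin{lem}\label{hess}
Let $a$ be a non-scalar operator. For $q\in\V_+$ there is a positive semidefinite Hermitian form $L$ on $\C^3$, continuous in $q$ and definite on $\{\delta=0\}$, with the following property. Let $G=G_a(q)$, $g=g_a(q)$, $\xi\in\C^3$ and $f=DF_a(q)\xi$. Put
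\[
\xi^\circ=(\alpha^\circ,\delta^\circ,\gamma^\circ)=\xi-\frac f{1+g},\qquad
\nu=\frac{(0,2\delta^\circ,\gamma^\circ)}{2g},\qquad
\xi'=\xi^\circ-(g-J)\nu+\frac{\ell\Pi}{1+g}.
\]
Then
\[
2\Re\langle M,\xi^\circ\rangle\ge2L(\xi')+(g^{-1}-g)A(\xi^\circ).
\]
\end{lem}

\begin{proof}
Multiplying $a$ and $q$ by $|G|$ does not change $DF_a$, $g$ or $P$, so assume $|G|=1$. Write $h=1+g=r/\epsilon$, $d=\tau(uv)$, $c_1=\tau(uw)=\tau(wv)$ and $c_2=\tau(w^2)$. Note that $\tau(u^2)=\tau(v^2)=h-\|w\|_2^2$.

Let $B$ be the complexified derivative of $(p,\bar p,r)$, so that $DF_a=JB$. From $DG_a\,\xi=-E(R_a\xi R_a)$ we read off
\[
B\xi=\bigl(\alpha d-2\gamma c_1-\delta c_2,\ \ \delta d-2\gamma\bar c_1-\alpha\bar c_2,\ \
(2\|w\|_2^2-h)\gamma-\alpha\bar c_1-\delta c_1\bigr).
\]
Thus $B$ is Hermitian, with
\[
\langle B\xi,\xi\rangle=\tfrac d2(|\alpha|^2+|\delta|^2)+(2\|w\|_2^2-h)|\gamma|^2
-\Re(\bar\alpha\delta c_2)-2\Re\bigl((\bar\alpha\gamma+\bar\gamma\delta)c_1\bigr).
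\]
We bound this form from both sides. First,
\[
h|\xi|^2-\langle B\xi,\xi\rangle
=\tfrac12\|\alpha w^*+\delta w+\gamma(u+v)\|_2^2+\tfrac12\|u-v\|_2^2\,|\xi|^2
\ge2|\langle\xi,P\rangle|^2,
\]
because the operator in the first norm has trace $2\langle\xi,P\rangle$. Hence $B\le g+J$. Second, define
\[
L(\xi)=\tfrac12\bigl\|u^{1/2}(\alpha-2\gamma Y/\epsilon-\delta Y^2/\epsilon^2)v^{1/2}\bigr\|_2^2 .
\]
This is finite since $u^{1/2}Y$ and $Yv^{1/2}$ are bounded. It is definite on $\{\delta=0\}$ since $Y$ is not a scalar. Using $uY=Yv=\epsilon w$, $YvY^*=\epsilon(1-\epsilon u)$ and $Y^*uY=\epsilon(1-\epsilon v)$, we find
\begin{align*}
2L(\xi)={}&d|\alpha|^2+4\|w\|_2^2|\gamma|^2+(d+\epsilon^{-2}-2h)|\delta|^2\\
&-4\Re(\bar\alpha\gamma c_1)-2\Re(\bar\alpha\delta c_2)+4\Re\bigl(\bar\gamma\delta(p/\epsilon-c_1)\bigr).
\end{align*}
So $L$ is continuous in $q$, and $L(\xi)=\langle B\xi,\xi\rangle+\Theta(\xi)$ with
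\[
\Theta(\xi)=h\Bigl(\Bigl|\gamma+\frac{p\delta}r\Bigr|^2+\frac{g-1}{2r^2}|\delta|^2\Bigr).
\]

Let $\xi''=\xi-\xi'$. Since $B\xi=Jf$, we have $\langle B\xi',\xi'\rangle-\langle B\xi'',\xi''\rangle=\Re\langle Jf,\xi'-\xi''\rangle$. Therefore
\begin{equation}\label{Lbound}
L(\xi')\le\Re\langle Jf,\xi'-\xi''\rangle+\Theta(\xi')+\langle(g+J)\xi'',\xi''\rangle.
\end{equation}
Put $\chi''=(g-J)\nu$ and $\chi'=\xi^\circ-\chi''$, so that
\[
\xi'=\chi'+\ell\Pi/h,\qquad \xi''=\chi''+(f-\ell\Pi)/h.
\]
The vector $f-\ell\Pi$ is orthogonal to $P$, so $g+J$ acts on it as multiplication by $h$. Also $\Theta(\Pi,\cdot)=h\langle2P-\Pi,\cdot\rangle$. The terms on the right of \eqref{Lbound} that contain neither $\chi'$ nor $\chi''$ add up to
\[
h^{-1}\bigl(\Re\langle f-2\ell P,2\ell\Pi-f\rangle+r^2|\ell|^2+|f-\ell\Pi|^2\bigr)=0,
\]
since $|\Pi|^2+r^2=2$. The linear terms are $\Re\langle M,\chi'\rangle$ and $\Re\langle M,\chi''\rangle$. Hence
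\[
L(\xi')\le\Re\langle M,\xi^\circ\rangle+\Theta(\chi')+\langle(g+J)\chi'',\chi''\rangle.
\]

Finally, let $\sigma=p\delta^\circ+r\gamma^\circ$ and $\rho=r\delta^\circ-\bar p\gamma^\circ$, so that $|\sigma|^2+|\rho|^2=A(\xi^\circ)$. We have $\chi''=(g-1)\nu+\sigma P/g$. The coordinates of $\chi'$ therefore satisfy $\delta=r\rho/g$ and $\gamma+p\delta/r=(g-1)\gamma^\circ/(2g)$. Since $J^2=1$,
\begin{align*}
\Theta(\chi')&=\frac{g^2-1}{4g^2}\bigl((g-1)|\gamma^\circ|^2+2|\rho|^2\bigr),\\
\langle(g+J)\chi'',\chi''\rangle&=\frac{g^2-1}{4g^2}\bigl((g-1)(2|\delta^\circ|^2+|\gamma^\circ|^2)+2|\sigma|^2\bigr).
\end{align*}
The sum is $\frac12(g-g^{-1})A(\xi^\circ)$, which proves the lemma.
\end{proof}

\begin{lem}\label{positive}
Let $q_n=[z,\eta_n]$ with $\eta_n\downarrow0$. If the solutions $\omega_1,\omega_2$ of \eqref{system} at $q_n$ converge to points of $\V_+$, then $d_{a_t}(q_n)$ does not tend to zero.
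\end{lem}

\begin{proof}
We omit the index $n$, and assume first that $y$ is not a scalar. Let $\xi_j=\partial_z\omega_j$, $f=\partial_zF$ and $\mathbf e=(1,0,0)$. Apply Lemma \ref{hess} to $(y,\omega_1,\xi_1)$ and to $(x,\omega_2,\xi_2)$. The objects $G$, $f$, $\ell$ and $M$ are the same in both cases. Differentiating \eqref{system} and using \eqref{theta} gives
\begin{equation}\label{sum}
\xi_1^\circ+t\xi_2^\circ+\theta f=\mathbf e.
\end{equation}
The first coordinate of $M$ equals that of $Jf$, which is $d_{a_t}/|G|^2$. Let $X_j=(\delta_j^\circ,\gamma_j^\circ)\in\C^2$. Pair \eqref{sum} with $2M$, and use Lemma \ref{hess} and \eqref{Mf}. This gives
\[
d_{a_t}/|G|^2\ge2L_1(\xi_1')+2tL_2(\xi_2')+Q,
\]
where
\[
Q=(g_1^{-1}-g_1)|X_1|^2+t(g_2^{-1}-g_2)|X_2|^2+\theta^{-1}|X_1+tX_2|^2.
\]
Now $\theta\to0$, and $g_1,g_2$ have positive limits satisfying $g_2(s+tg_1)=1$. On the subspace $X_1=-tX_2$, the limit of $Q$ is $t(s+t/g_1-g_2)|X_2|^2$. This is positive definite, because $g_2<1/(tg_1)$. Since $\theta^{-1}\to\infty$, it follows that $Q\ge c(|X_1|^2+|X_2|^2)$ for some $c>0$ and all large $n$.

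Suppose that $d_{a_t}\to0$. Then $X_j\to0$ and $L_j(\xi_j')\to0$. Moreover,
\[
\xi_j'=\alpha_j^\circ\mathbf e+\frac{\ell\Pi}{1+g_j}+o(1).
\]
The forms $L_j$ converge to forms that are definite on $\{\delta=0\}$, so $\alpha_j^\circ\mathbf e+\ell\Pi/(1+g_j)\to0$. Since $r_0$ has a positive limit, $\ell\to0$ and $\alpha_j^\circ\to0$. The first coordinate of $f=Jf+2\ell P$ then tends to zero as well. This contradicts \eqref{sum}.

If $y$ is a scalar, then $g_1=0$, $\xi_1=f$ and $\xi_1^\circ=0$. The same argument applies with $X_1=0$ and with the terms of index $1$ omitted.
\end{proof}

\begin{prop}\label{fill}
If $x$ and $y$ are log-integrable and $t>1$, then $\supp(\mu_t)=K_t$.
\end{prop}

\begin{proof}
By Lemma \ref{basic}, it suffices to show that $U=\C\setminus\supp(\mu_t)$ is contained in $D_t$. The function $\varphi=2\partial_zS_0$ is holomorphic on $U$. Convergence of subharmonic functions in $L^1_{\rm loc}$ implies convergence of their gradients in $L^1_{\rm loc}$ \cite[Theorem 3.2.13]{Ho}. So by \eqref{brown}, $\bar p\to\varphi$ and $d_{a_t}\to0$ in $L^1_{\rm loc}(U)$. Along some sequence $\eta_n\downarrow0$, both limits hold almost everywhere.

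An operator has at most countably many eigenvalues, since the traces of the projections onto its eigenspaces add up to at most one. Fix $z\in U$ at which both limits hold, and which is not of the form $\lambda_1+t\lambda_2$ with $\lambda_1,\lambda_2$ eigenvalues of $y,x$. By Proposition \ref{family}, it is enough to show that $r\to0$ at $[z,\eta_n]$.

Otherwise, pass to a subsequence with $r\to r_\infty\in(0,\infty]$. Then $F$ is bounded. By Lemma \ref{compact}(i), we may assume that $\omega_1$ and $\omega_2$ converge, and $g_2=|G|^2\|C\|_2^2$ is bounded below. Since $g_2(s+tg_1)<1$, both $g_1$ and $g_2$ are bounded above.

If $r_\infty<\infty$, then $\Im\omega_j=\Im F/(1+g_j)$ stays away from zero. This contradicts Lemma \ref{positive}.

If $r_\infty=\infty$, then $F\to0$ and $\omega_j\to[\lambda_j,0]$ with $z=\lambda_1+t\lambda_2$. The operators $b=R_y(\omega_1)F$ satisfy $Eb=1$, $\|b\|_2^2=1+g_1$ and $(\omega_1-\hat y)b=F$. A weak limit of them is nonzero and, as in Lemma \ref{compact}, is annihilated by $[\lambda_1,0]-\hat y$. The kernels of $\lambda_1-y$ and its adjoint have equal trace, so $\lambda_1$ is an eigenvalue of $y$. Likewise $\lambda_2$ is an eigenvalue of $x$. This contradicts the choice of $z$.
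\end{proof}

We can now prove the main result.

\begin{thm}\label{main}
Let $x$ and $y$ be affiliated operators, $x$ not a scalar, and let $1<t<T$.
\begin{enumerate}
\item[(i)] There are an open set $D'\subset D_t$ and a map $\Psi:\C\to\C$ such that $\Psi-\mathrm{id}$ is $1$-Lipschitz, $\Psi$ maps $D'$ conformally onto $D_T$, and $\Psi(\C\setminus D')=K_T$.
\item[(ii)] Every component of $\C\setminus D'$ meets $K_t$. Hence $\Psi$ induces a surjection from the set of components of $K_t$ onto the set of components of $K_T$.
\item[(iii)] If $x$ and $y$ are both log-integrable, or both selfadjoint, then the number of components of $\supp(\mu_t)$ is a nonincreasing function of $t>1$.
\end{enumerate}
\end{thm}

\begin{proof}
(i) For two admissible pairs with $\Gamma_T,\Gamma_T'<1$, \eqref{Gam} gives
\[
(T-t)\Lambda\Lambda'\le\sqrt{(1-\Gamma_t)(1-\Gamma_t')}\le1-\sqrt{\Gamma_t\Gamma_t'}.
\]
By Lemma \ref{two}, the assignment $\omega+t\kappa\mapsto(T-t)\kappa$ is well defined and $1$-Lipschitz on such pairs. By Kirszbraun's theorem \cite{Ki}, it extends to a $1$-Lipschitz map $\Phi:\V\to\V$. Let $\Psi(z)-z$ be the complex coordinate of $\Phi([z,0])$.

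Proposition \ref{sub} provides a pair over $[z,1]$ at time $T$. For it, $\omega+t\kappa=[z,1]-(T-t)\kappa$. Hence, by \eqref{growth},
\[
|\Phi([z,0])|\le1+2(T-t)|\kappa|=o(|z|)\qquad(z\to\infty).
\]
Brouwer's fixed point theorem now shows that $\Psi$ is surjective.

Consider the holomorphic family of planar pairs over $D_t$ given by Proposition \ref{family}, and let $D'=\{z\in D_t:\Gamma_T<1\}$. On $D'$ the map $\Psi=\lambda+T\sk$ is holomorphic, and it is injective by Lemma \ref{two}. So it is open, and Lemma \ref{resolvent} gives $\Psi(D')\subset D_T$. Conversely, the pairs over $D_T$ satisfy $\Gamma_t\le\Gamma_T<1$. The same reasoning, applied to $\lambda+t\sk$, shows that at time $t$ they lie over points of $D_t$. By uniqueness these points belong to $D'$. Hence $\Psi(D')=D_T$.

Suppose that $\Psi(z_0)=\Psi(z_1)$ with $z_0\in D'$ and $z_1\ne z_0$. Then the $1$-Lipschitz map $\Psi-\mathrm{id}$ preserves the distance between $z_0$ and $z_1$, so it is affine on the segment joining them. Thus $\Psi$ is constant on this segment, contrary to its injectivity near $z_0$. Therefore $\Psi^{-1}(D_T)=D'$, and surjectivity gives (i).

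(ii) Let $z_0\in D_t$ with $\Gamma_T(z_0)\ge1$, and let $Z$ be its component in $\C\setminus D'$. The holomorphic function
\[
\phi(z)=\langle\Xi_T(z),\Xi_T(z_0)\rangle/\|\Xi_T(z_0)\|
\]
satisfies $|\phi|^2\le\Gamma_T$, with equality at $z_0$. If $\phi$ is not constant near $z_0$, then $|\phi|>|\phi(z_0)|$ on a short open segment issuing from $z_0$. If it is constant, then $\Gamma_T\ge\Gamma_T(z_0)$ on a disc around $z_0$, with strict inequality somewhere by Proposition \ref{family}. In both cases $Z$ contains a component $W$ of the open set $\{z\in D_t:\Gamma_T>1\}$, and hence contains $\overline W$.

Suppose that $\overline W\subset D_t$. Then $\Gamma_T=1$ on $\partial W$. The function equal to $\Gamma_T-1$ on $W$ and to zero elsewhere is subharmonic on $\C$, and it is bounded by $(T-t)/s$ in view of \eqref{Gam}. It is therefore constant, which contradicts Proposition \ref{family}. So $Z$ meets $K_t$. The second assertion follows from (i) and the continuity of $\Psi$.

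(iii) Combine (ii) with Proposition \ref{fill} or Lemma \ref{basic}.
\end{proof}

\begin{cor}
Let all operators below be log-integrable, and let the summands in each sum be $*$-free. The number of components in the support of the Brown measure is nonincreasing
\begin{enumerate}
\item[(i)] in each $t_j>1$, for $y+x^{(1)}_{t_1}+\cdots+x^{(k)}_{t_k}$;
\item[(ii)] in $t>0$, for $y+X(t)$, whenever $X(t_0t)$ is distributed as $X(t_0)_t$ for all $t_0>0$ and $t>1$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), absorb the other summands into $y$. For (ii), apply the theorem to $x=X(t_0)$ with $t_0$ arbitrarily small.
\end{proof}

Part (ii) covers every bounded free L\'evy process, selfadjoint or not, since its free cumulants are proportional to time. Examples are the semicircular, circular, elliptic and compound free Poisson processes.

\section{Spectrum and connectedness for large $t$}

The spectrum of a non-normal operator can be larger than the support of its Brown measure. It obeys the same monotonicity.

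\begin{thm}\label{spectrum}
If $x$ and $y$ are bounded, then the number of components of $\spec(a_t)$ is nonincreasing for $t>1$.
\end{thm}

\begin{proof}
Let $1<t<T$ and $z\in D'$. The same planar pair lies over $z$ at time $t$ and over $\Psi(z)$ at time $T$. By Lemma \ref{resolvent}, $z\in\spec(a_t)$ if and only if $\Psi(z)\in\spec(a_T)$. Since $K_T\subset\spec(a_T)$, it follows that
\begin{equation}\label{specT}
\spec(a_T)=\Psi\bigl((\C\setminus D')\cup\spec(a_t)\bigr).
\end{equation}
By Theorem \ref{main}(ii), every component of the set in parentheses contains a component of $\spec(a_t)$.
\end{proof}

Let $n(t)$ be the number of components of $K_t$. This set is nonempty, since otherwise $\Gamma_t$ would be a bounded nonconstant subharmonic function on $\C$. The following result extends the equivalence of the first two conditions of \cite[Theorem 4.10]{Hu}.

\begin{thm}
For affiliated $x$ and $y$, with $x$ not a scalar, the following conditions are equivalent.
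\begin{enumerate}
\item[(i)] $K_t$ is connected for all large $t$.
\item[(ii)] $n(t)$ is finite for at least one $t>1$.
\item[(iii)] For some $t>1$, a bounded set meets every component of $K_t$.
\end{enumerate}
If $x$ and $y$ are bounded, then for all large $t$ the sets $\spec(a_t)$ and $\supp(\mu_t)$ are equal and connected.
\end{thm}

\begin{proof}
Clearly (i) implies (ii), and (ii) implies (iii). Suppose that a closed disc $B$ meets every component of $K_t$. By Lemma \ref{compact}(i), $\Lambda$ is bounded below on $B\cap D_t$. So by \eqref{Gam}, $B\subset\C\setminus D'$ for all large $T$. Theorem \ref{main}(ii) then shows that $\C\setminus D'$ is connected, and so is its image $K_T$.

In the bounded case, take $B\supset\spec(a_t)$. Then \eqref{specT} also gives $\spec(a_T)=K_T$.
\end{proof}

These conditions can fail for unbounded operators, as the selfadjoint example in \cite[Proposition 4.13]{Hu} shows.

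When $y=0$, the planar pairs are parametrized by the single variable $\zeta=\sk+1/\sG$, and
\[
\sG=\tau((\zeta-x)^{-1}),\qquad z=t\zeta-\frac{t-1}{\sG},\qquad
\Gamma_t=(t-1)\left(\frac{\|(\zeta-x)^{-1}\|_2^2}{|\sG|^2}-1\right).
\]
For selfadjoint $x$ and real $\zeta$, the last two expressions are $H_t(\zeta)$ and $(t-1)g(\zeta)$ in the notation of \cite{Hu}.

As an example, let $y=0$ and let $x$ be a unitary distributed uniformly on the $N$-th roots of unity, $N\ge2$. For $\zeta\ne0$ with $\zeta^N\ne1$,
\[
\sG=\frac{\zeta^{N-1}}{\zeta^N-1},\qquad z=\zeta+(t-1)\zeta^{1-N},\qquad
\Gamma_t=(t-1)\sum_{j=1}^{N-1}|\zeta|^{-2j}.
\]
Let $\varrho_t$ be the radius at which $\Gamma_t=1$. By Lemma \ref{resolvent} and Proposition \ref{family}, $D_t$ is the conformal image of $\{|\zeta|>\varrho_t,\ \zeta^N\neq1\}$. So $\supp(\mu_t)$ consists of one compact connected set, together with the isolated points $t\zeta$, $\zeta^N=1$, when $\varrho_t<1$. Consequently
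\[
n(t)=\begin{cases}N+1,&1<t<N/(N-1),\\ 1,&t\ge N/(N-1).\end{cases}
\]
Since $\supp(\mu_x)$ has only $N$ components, the range $t>1$ in Theorems \ref{main} and \ref{spectrum} cannot be enlarged to $t\ge1$.

\end{document}
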